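# A short proof of the Oksanen–Uhlmann estimate for photoacoustic tomography with an uncertain wave speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oksanen and Uhlmann bounded the error made when the Stefanov–Uhlmann reconstruction formula is used with a slightly wrong wave speed. Their proof uses a Carleman estimate and a trace theorem based on Fourier integral operators. We replace both by energy estimates, one multiplier identity and the compactness of $H^1_0\subset L^2$. The new proof also removes three hypotheses: the $C^2$ bound on the speed, the absence of critical points of the convex function, and the strict convexity of the boundary.

## 1. Introduction

### 1.1. Setting

Let $M\subset\mathbb R^n$ be the closure of a bounded domain with smooth boundary. Put $\Omega=\mathbb R^n\setminus M$ and $\Sigma=(0,T)\times\partial M$. The symbols $\nabla$, $\Delta$, $\operatorname{div}$ and $|\cdot|$ are Euclidean, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^n)$. Functions in $H^1_0(M)$ are extended by zero, and this space is normed by $\|\nabla f\|$.

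A *speed* is a smooth positive function $c$ on $\mathbb R^n$. We write $a=c^{-2}$ and $g=a\,dx^2$. As is implicit in [OU], the metric $g$ is complete, so that compactly supported waves stay compactly supported. For $f\in H_0^1(M)$, the measurement is $\Lambda_cf=u|_\Sigma$, where

$$a u_{tt}=\Delta u\ \text{ in }(0,T)\times\mathbb R^n,\qquad u(0)=f,\quad u_t(0)=0. \tag{1}$$

Given boundary data $h$, let $\phi$ be the harmonic extension of $h(T)$ to $M$. Put $A_ch=v(0)$, where

$$a v_{tt}=\Delta v\ \text{ in }(0,T)\times M,\qquad v|_\Sigma=h,\quad v(T)=\phi,\quad v_t(T)=0. \tag{2}$$

The reconstruction operator is
$$R_c=\sum_{k\ge0}K_c^kA_c,\qquad K_c=1-A_c\Lambda_c .$$
This definition rests on the following theorem.

**Theorem SU** (Stefanov–Uhlmann [SU, Theorem 1]). *Suppose that all $g$-geodesic segments in $M$ have length at most $T_0<T$, and that no $g$-geodesic exiting $M$ re-enters it. Then $K_c$ has norm less than $1$ on $H_0^1(M)$, and $R_c\Lambda_cf=f$ for all $f\in H^1_0(M)$.*

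In [SU] the speed equals $1$ near infinity. As noted there, this is inessential by finite speed of propagation.

Fix a reference speed $c_0$, with corresponding $a_0$ and $g_0$. We keep the standing assumption of [OU, Section 2] that **no $g_0$-geodesic exiting $M$ re-enters $M$**.

### 1.2. The result

**Theorem 1.** *Suppose that $(M,g_0)$ has a strictly convex function, that is, a function $\ell\in C^2(M)$ with positive definite Hessian. Then there are $\varepsilon,T,C>0$ with the following property. Let $c$ be a speed with*
$$c=c_0\ \text{ in }\Omega,\qquad \|c-c_0\|_{C^1(M)}\le\varepsilon,$$
*and let $f\in H^2(\mathbb R^n)$ be supported in $M$. Then $R_c\Lambda_cf=f$, and*

$$\|(R_{c_0}-R_c)\Lambda_cf\|_{H^1(M)}\le C\|c-c_0\|_{L^\infty(M)}\|\Delta f\|, \tag{A}$$

$$\|\nabla f\|\le C\|\Lambda_cf\|_{H^1(\Sigma)}. \tag{B}$$

*If moreover $f\in H^3(\mathbb R^n)$, then*

$$\|(R_{c_0}-R_c)\Lambda_cf\|_{H^1(M)}\le C\|c-c_0\|_{L^\infty(M)}\,\|f\|_{H^3}^{1/2}\,\|\Lambda_cf\|_{H^1(\Sigma)}^{1/2}. \tag{C}$$

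The main theorem of Oksanen and Uhlmann [OU, Theorem 1] is (C) for $\|f\|_{H^3}\le C_f$, with $f$ and $c-c_0$ supported in a fixed compact set $\mathcal K\subset M^{\rm int}$. They assume in addition that $\|c\|_{C^2(\mathcal K)}\le C_c$, that $\ell$ has no critical points, and that $\partial M$ is strictly convex. Thus Theorem 1 contains their theorem.

### 1.3. Previous work and what is new

The only earlier proof I know is the original one. It too reduces (C) to an error estimate like (A) and the uniform observability inequality (B). Its ingredients are replaced as follows.

| Step | In [OU] | Here |
|---|---|---|
| Non-trapping | Exact controllability [Y] and its geometric consequences [BLR] | One differentiation along a geodesic (§2) |
| Estimate (A) | A sharp trace theorem, proved with Fourier integral operators, and boundedness of $A_{c_0}$ [LLT] | The energy inequality, used twice (§3) |
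| Estimate (B) | The Carleman estimate of [LO], with boundary terms and constants tracked, and hidden regularity [LLT] | One unweighted identity, used twice (§4), and a weak limit (§5) |

Two observations produce the simplification.

First, (A) needs no estimate on the boundary. Measuring a wave and then reversing time is controlled by energy alone, so the two operations should not be estimated separately.

Second, (B) needs no Carleman weight. In a multiplier identity built from $c_0$, the difference between $c$ and $c_0$ changes only one scalar coefficient. This gives (B) uniformly in $c$, up to the term $\|f\|$. That term is removed using injectivity at the single speed $c_0$.

The techniques themselves are classical. The identity is of Rellich–Morawetz type. See [Li] for its use in observability, [Y] for the version with a Riemannian convex function, and [LLT] for the version with a normal field. Section 3 adapts the proof of $\|K_c\|\le1$ in [SU] to an equation with a source; the same subtraction is used qualitatively in [OU, Lemma 1]. Section 5 is a compactness–uniqueness argument as in [BLR], with the speed varying along the sequence.

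There are also later results on uniform observability in other settings. Burq, Dehman and Le Rousseau [BDL] prove stability of observability under Lipschitz perturbations on closed manifolds, assuming only the geometric control condition. They also argue by contradiction, but use microlocal defect measures and Coifman–Meyer commutator estimates. The papers [DE] and [EIMO] treat rough coefficients in the Dirichlet problem under a condition adapted to the radial multiplier $x\cdot\nabla$.

Apart from textbook facts on Sobolev spaces and well-posedness of the wave equation [La, Chapter IV], we use only Theorem SU. That theorem is needed to define $R_c$, and [OU] uses it too. It concerns one speed at a time and gives no uniformity in $c$.

## 2. Preliminaries

We may assume that $f$ is real. By approximation in $C^2(M)$, we may assume that $\ell$ is smooth.

### The convex function

On $M$ let $X=c_0^2\nabla\ell$, the $g_0$-gradient of $\ell$. For a vector field $Y$, write $DY(\xi,\xi)=\sum_{i,j}(\partial_iY_j)\xi_i\xi_j$. Define
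$$Q(\xi)=2DX(\xi,\xi)+(X\cdot\nabla\log a_0)|\xi|^2,\qquad b=X\cdot\nabla\log(a/a_0).$$

A $g$-geodesic satisfies $\frac{d}{dt}(a\dot\gamma)=\frac12|\dot\gamma|^2\nabla a$. Hence, while it is in $M$,

$$2\frac{d}{dt}\big(aX\cdot\dot\gamma\big)=a\big(Q(\dot\gamma)+b|\dot\gamma|^2\big). \tag{3}$$

For $c=c_0$ the left side is $2(\ell\circ\gamma)''$ and $b=0$. Thus $a_0Q=2\operatorname{Hess}_{g_0}\ell$. After multiplying $\ell$ by a large constant, we have

$$Q(\xi)\ge3|\xi|^2\quad\text{on }M. \tag{4}$$

Choose $\varepsilon_0>0$ so that $\|c-c_0\|_{C^1(M)}\le\varepsilon_0$ implies

$$c_0/2\le c\le 2c_0,\qquad b\ge-1\quad\text{on }M. \tag{5}$$

From now on, $c=c_0$ in $\Omega$, $\|c-c_0\|_{C^1(M)}\le\varepsilon_0$, and $f\in H^2(\mathbb R^n)$ is supported in $M$. **No constant depends on $c$ or $f$.** The constants $C_0$ and $C_1$ are also independent of $T$.

### Theorem SU applies to $c$

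Along a unit speed $g$-geodesic in $M$, the quantity $aX\cdot\dot\gamma$ has derivative at least $1$, by (3)–(5). Its absolute value is at most $|X|/c$. Hence the geodesic has length at most
$$T_0=4\max_M(|X|/c_0).$$

A $g$-geodesic that exits and re-enters $M$ contains an arc with endpoints in $M$ and interior in $\Omega$. Such an arc is also a $g_0$-geodesic, which the standing assumption excludes.

So for $T>T_0$, Theorem SU applies to both $c$ and $c_0$. In particular,

$$R_c\Lambda_cf=f=R_{c_0}\Lambda_{c_0}f. \tag{6}$$

### Conservation of energy

The solution of (1) lies in $C^k([0,T];H^{2-k}(\mathbb R^n))$ for $k=0,1,2$. Since $c\le 2c_0$, its support lies in a compact set independent of $c$ and $f$. Put
$$e=au_t^2+|\nabla u|^2.$$

The waves $\int_0^tu\,ds$, $u$ and $u_t$ have Cauchy data $(0,f)$, $(f,0)$ and $(0,c^2\Delta f)$. Conservation of their energies gives, for every $t$,

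$$\|c^{-1}u(t)\|\le\|c^{-1}f\|,\qquad \int_{\mathbb R^n}e(t)\,dx=\|\nabla f\|^2,\qquad \|c^{-1}u_{tt}(t)\|\le\|c\Delta f\|. \tag{7}$$

## 3. Proof of (A)

Let $T>T_0$. For $D=\mathbb R^n$ or $D=M$, write
$$N_D(y,t)=\Big(\int_D \big(a_0y_t^2+|\nabla y|^2\big)(t,x)\,dx\Big)^{1/2}.$$
Suppose that $y$ is a finite energy solution of $a_0y_{tt}-\Delta y=F$ in $D$, with $y|_\Sigma=0$ if $D=M$. Then $\frac{d}{dt}N_D^2=2\int_DFy_t\,dx$, which gives the energy inequality

$$|N_D(y,T)-N_D(y,0)|\le J:=\int_0^T\|c_0F(t)\|\,dt. \tag{8}$$

Let $u^0$ solve (1) with speed $c_0$, and put $w=u-u^0$. Then $w$ has zero Cauchy data at $t=0$, and
$$a_0w_{tt}-\Delta w=F:=(a_0-a)u_{tt}.$$
By (8), (7) and (5),
$$N_{\mathbb R^n}(w,T)\le J\le C\|c-c_0\|_{L^\infty(M)}\|\Delta f\|.$$

Let $\phi$ be the harmonic extension of $w(T)|_{\partial M}$. Let $z$ be the finite energy solution in $(0,T)\times M$ of
$$a_0z_{tt}-\Delta z=F,\qquad z|_\Sigma=0,\quad z(T)=w(T)-\phi,\quad z_t(T)=w_t(T).$$
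Since $\phi$ is harmonic and $z(T)\in H^1_0(M)$, their gradients are orthogonal in $L^2(M)$. Therefore
$$N_M(z,T)\le N_M(w,T)\le J.$$
A second use of (8) gives $\|\nabla z(0)\|\le2J$.

The function $v=w-z$ solves (2) with speed $c_0$ and boundary data $w|_\Sigma=\Lambda_cf-\Lambda_{c_0}f$. Hence
$$A_{c_0}(\Lambda_cf-\Lambda_{c_0}f)=-z(0)\in H^1_0(M).$$
In particular $R_{c_0}\Lambda_cf$ is well defined. By (6),
$$(R_{c_0}-R_c)\Lambda_cf=R_{c_0}(\Lambda_cf-\Lambda_{c_0}f)=-\sum_{k\ge0}K_{c_0}^kz(0).$$
The $H_0^1(M)$ norm of the right side is at most $2J/(1-\|K_{c_0}\|_{H^1_0\to H^1_0})$. With Poincaré's inequality, this proves (A). ∎

## 4. One identity, used twice

Let $Y$ be a vector field and $q$ a function on $\mathbb R^n$, both smooth and compactly supported. For the solution $u$ of (1), put
$$m=2Y\cdot\nabla u+qu,\qquad L=au_t^2-|\nabla u|^2 .$$
Then

$$\begin{aligned}&\operatorname{div}(m\nabla u+LY)-\partial_t(au_tm)\\&\qquad=2DY(\nabla u,\nabla u)+(Y\cdot\nabla a)u_t^2+(\operatorname{div}Y-q)L+u\nabla q\cdot\nabla u.\end{aligned} \tag{9}$$

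Indeed, by (1) the left side equals $\nabla m\cdot\nabla u-au_tm_t+Y\cdot\nabla L+L\operatorname{div}Y$, and
$$\begin{aligned}
\nabla m\cdot\nabla u&=2DY(\nabla u,\nabla u)+Y\cdot\nabla|\nabla u|^2+q|\nabla u|^2+u\nabla q\cdot\nabla u,\\
au_tm_t&=aY\cdot\nabla(u_t^2)+qau_t^2,\\
Y\cdot\nabla L&=(Y\cdot\nabla a)u_t^2+aY\cdot\nabla(u_t^2)-Y\cdot\nabla|\nabla u|^2 .
\end{aligned}$$
Since $u$ is $H^2$ in space-time, the differentiated products lie in $W^{1,1}$. This justifies both the computation and the uses of the divergence theorem below.

Define $G\ge0$ by
$$G^2=\max_{0\le t\le T}\int_\Omega e(t)\,dx.$$
By (7), $G\le\|\nabla f\|$. The first lemma shows that energy leaves $M$, up to a lower order term. The second shows that the measurement controls the energy that has left.

**Lemma 2.** *There is $C_1>0$ such that, for $T\ge2C_1$,*
$$\|\nabla f\|\le2C_1\big(G+\|f\|\big).$$

*Proof.* On $M$ take
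$$Y=X,\qquad q=\operatorname{div}X+X\cdot\nabla\log a_0-2,$$
and extend both smoothly with compact support. These choices do not depend on $c$ or $T$. On $M$, the right side of (9) equals
$$(2+b)\,au_t^2+\big(Q(\nabla u)-2|\nabla u|^2\big)+u\nabla q\cdot\nabla u.$$
By (4) and (5), this is at least $e+u\nabla q\cdot\nabla u$.

On $\Omega$ we have $a=a_0$, so the first three terms on the right of (9) are bounded in absolute value by a fixed multiple of $e$. Thus on all of $\mathbb R^n$ the right side of (9) is at least
$$e-C_0\mathbf 1_\Omega\,e-C_0|c^{-1}u|\,|\nabla u|.$$

Integrate (9) over $(0,T)\times\mathbb R^n$. The divergence contributes zero. Since $u_t(0)=0$, the time derivative contributes $-\int (au_tm)(T)\,dx$. By (7) and Poincaré's inequality for $f$, this is at most a constant independent of $T$ times $\|\nabla f\|^2$. Using (7) for the remaining terms, we obtain
$$T\|\nabla f\|^2\le C_1\|\nabla f\|^2+C_1T\big(G^2+\|f\|\,\|\nabla f\|\big).$$
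For $T\ge2C_1$, the first term on the right is at most half of the left side. Since $G^2\le G\|\nabla f\|$, the lemma follows. ∎

We now fix any $T>\max(T_0,2C_1)$.

**Lemma 3.** *We have $G\le C\|\Lambda_cf\|_{H^1(\Sigma)}$.*

*Proof.* Put $h=\Lambda_cf$. Let $\nu$ be the unit normal on $\partial M$ pointing out of $\Omega$. In (9), take $q=0$ and a fixed $Y$ with $Y=\nu$ on $\partial M$. On $\Sigma$,
$$(m\nabla u+LY)\cdot\nu=(\partial_\nu u)^2+ah_t^2-|\nabla_{\partial M}h|^2,$$
where $\nabla_{\partial M}$ is the tangential gradient. In $\Omega$, both $au_tm$ and the right side of (9) are bounded in absolute value by $Ce$. Integrating (9) over $(0,T)\times\Omega$ therefore gives
$$\|\partial_\nu u\|_{L^2(\Sigma)}^2\le\|h\|_{H^1(\Sigma)}^2+CG^2.$$

On the other hand, $\partial_te=2\operatorname{div}(u_t\nabla u)$, and $e(0)=0$ in $\Omega$. Hence
$$\int_\Omega e(t)\,dx=2\int_0^t\!\!\int_{\partial M}h_t\,\partial_\nu u\,dS\,ds .$$
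Combining the last two displays,
$$G^2\le2\|h\|_{H^1(\Sigma)}\big(\|h\|_{H^1(\Sigma)}+CG\big)\le \tfrac12G^2+C\|h\|_{H^1(\Sigma)}^2 .$$
This proves the lemma. ∎

Lemmas 2 and 3 give, uniformly in $c$,

$$\|\nabla f\|\le C\big(\|\Lambda_cf\|_{H^1(\Sigma)}+\|f\|\big). \tag{10}$$

## 5. Proof of (B) and (C)

Suppose that (B) fails for every $\varepsilon\in(0,\varepsilon_0]$ and every $C$. Then there are speeds $c_j$ and functions $f_j$, as in Section 2, with
$$\|c_j-c_0\|_{C^1(M)}\to0,\qquad\|\nabla f_j\|=1,\qquad\|\Lambda_{c_j}f_j\|_{H^1(\Sigma)}\to0 .$$

By Rellich's compactness theorem, after passing to a subsequence, $f_j\to f_*$ weakly in $H_0^1(M)$ and strongly in $L^2$. Letting $j\to\infty$ in (10) gives $1\le C\|f_*\|$. So $f_*\ne0$.

The corresponding waves $u_j$ are supported in a fixed compact set. By (7), they are bounded in $H^1((0,T)\times\mathbb R^n)$. Pass to a further subsequence converging weakly to some $u_*$. The trace maps into $L^2$ are bounded and linear, hence weakly continuous. Therefore
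$$u_*(0)=f_*,\qquad u_*|_\Sigma=0 .$$

The wave equation for $u_j$ and the condition $\partial_tu_j(0)=0$ have the weak form
$$\int_0^T\!\!\int_{\mathbb R^n}\big(c_j^{-2}\,\partial_tu_j\,\partial_t\varphi-\nabla u_j\cdot\nabla\varphi\big)\,dx\,dt=0,\qquad\varphi\in C_c^\infty([0,T)\times\mathbb R^n).$$
Since $c_j^{-2}\to c_0^{-2}$ uniformly, this identity passes to the limit. By uniqueness of $H^1$ weak solutions, $u_*$ is the solution of (1) with speed $c_0$ and initial value $f_*$.

Thus $\Lambda_{c_0}f_*=0$. Theorem SU gives $f_*=R_{c_0}\Lambda_{c_0}f_*=0$, a contradiction. This proves (B) for some $\varepsilon\in(0,\varepsilon_0]$.

Finally, let $f\in H^3(\mathbb R^n)$ be supported in $M$. Integration by parts and (B) give
$$\|\Delta f\|^2=-\int_{\mathbb R^n}\nabla f\cdot\nabla\Delta f\,dx\le C\|\Lambda_cf\|_{H^1(\Sigma)}\|f\|_{H^3}.$$
Inserting this into (A) proves (C), and completes the proof of Theorem 1. ∎

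**Remark.** Section 5 gives no explicit values for $\varepsilon$ or for the constant in (B), whereas the Carleman method tracks the observability constants. The theorem of [OU] asserts only that the constants exist. Its final constant, like ours, depends on the norm of $(1-K_{c_0})^{-1}$, whose finiteness is itself proved by compactness in [SU].
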